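\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{introtheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Zc}{\mathcal{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Qc}{\mathcal{Q}}
\newcommand{\Cb}{\overline{\mathcal{C}}_m}
\newcommand{\Zb}{\overline{\mathcal{Z}}_m}
\newcommand{\PC}{\overline{\mathrm{PC}}}
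\newcommand{\PT}{\overline{\mathrm{PT}}}
\newcommand{\lora}{\longrightarrow}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}

\begin{document}

\title[Torsion pairs in completed discrete cluster categories]{A short proof of the classification of torsion pairs, t-structures, and co-t-structures in completed discrete cluster categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Franchini's classification of the torsion pairs in the Paquette--Y\i ld\i r\i m completion of a discrete cluster category. It uses no classification in the non-completed category. We also recover the descriptions of t-structures, co-t-structures, and functorially finite thick subcategories by non-crossing partitions, all from one argument.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
{\small\tableofcontents}

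\section{Introduction}

The discrete cluster category $\C_m$ of Igusa and Todorov \cite{IT} is a triangulated category whose indecomposable objects are the arcs of an $\infty$-gon with $m$ two-sided accumulation points. In its completion $\Cb$, constructed by Paquette and Y\i ld\i r\i m \cite{PY} as a Verdier quotient of $\C_{2m}$, an arc may also end at an accumulation point.

The torsion pairs of $\C_m$ were determined by Ng \cite{N} for $m=1$, by Chang, Zhou, and Zhu \cite{CZZ} for $m=2$, and by Gratz, Holm, and J\o rgensen \cite{GHJ} in general. Gratz and Zvonareva \cite{GZ} then described the t-structures. Franchini \cite{F} solved the corresponding problems for $\Cb$ by lifting them to $\C_{2m}$ and applying \cite{GHJ} and \cite{GZ}. The four theorems below are hers, and together they cover the six theorems of the introduction of \cite{F}. Our contribution is a simpler proof. About $\Cb$ it assumes only the basic description in \cite{PY} of the indecomposable objects and of the extensions between two of them.

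By \cite{IY}, being a torsion class means being precovering and extension-closed. As in \cite{F}, each property is characterised on its own.

\begin{introtheorem}[Theorem \ref{thm:precovering}]\label{intro:pc}
An additive subcategory of $\Cb$ is precovering exactly when its arcs satisfy the completed precovering conditions of Definition \ref{def:pc}.
\end{introtheorem}

In \cite{F} the sufficiency of these conditions is deduced from the classification of the precovering subcategories of $\C_{2m}$ in \cite{GHJ}, by means of an auxiliary t-structure and several lemmas on lifting morphisms. We use instead that the arcs mapping to a given arc form a product of two intervals, ordered by factorization. A precover exists if and only if every sequence of arcs of the subcategory in this product has a bounded subsequence. The precovering conditions say exactly this for sequences with monotone coordinates.

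\begin{introtheorem}[Proposition \ref{prop:ptolemy}]\label{intro:pt}
An additive subcategory of $\Cb$ is extension-closed exactly when its arcs satisfy the completed Ptolemy condition of Definition \ref{def:pt}.
\end{introtheorem}

The difficulty lies in extensions with decomposable outer terms. In \cite{F} these are lifted to $\C_{2m}$, put into a normal form in the manner of Coelho Sim\~oes and Pauksztello \cite{CP}, and treated with the computation of cones from \cite{GZ}. We show that no such computation is needed. In \emph{every} $\Hom$-finite triangulated category, closure under extensions can be tested on indecomposable outer terms, by an induction on the dimension of an endomorphism algebra (Proposition \ref{prop:reduction}).

The main theorem follows from Theorems \ref{intro:pc} and \ref{intro:pt}.

\begin{introtheorem}[Theorem \ref{thm:torsion}]
The torsion classes of $\Cb$ are the additive subcategories which satisfy both the completed precovering conditions and the completed Ptolemy condition.
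\end{introtheorem}

The t-structures and the co-t-structures are classified in \cite{F} by two different arguments in $\C_{2m}$, the first of which relies on the classification in \cite{GZ}. Here both come from the observation that a connected set of arcs satisfying the Ptolemy condition contains every arc between its endpoints.

\begin{introtheorem}[Theorems \ref{thm:t}, \ref{thm:cot}, and \ref{thm:lattice}, Corollary \ref{cor:thick}]
Half-decorated non-crossing partitions parametrise the t-structures of $\Cb$, and alternating non-crossing partitions parametrise its co-t-structures. An explicit subset of the latter parametrises the functorially finite thick subcategories. Each of the three families is a lattice.
\end{introtheorem}

The sources of the individual ideas are indicated where they are used. We do not revisit the further computations of \cite{F}, such as those concerning co-aisles, hearts, and boundedness.

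\section{Background}

Let $\K$ be a field, and let $\T$ be a $\K$-linear triangulated category with shift $\Sigma$ which is $\Hom$-finite and Krull--Schmidt. From now on every subcategory is \emph{additive}: it is full, contains $0$, and is closed under isomorphisms, finite direct sums, and direct summands.

A subcategory $\X$ is \emph{extension-closed} if $e\in\X$ for each triangle $a\to e\to b\to\Sigma a$ with $a,b\in\X$. If in addition $\Sigma\X\subseteq\X$, or $\Sigma^{-1}\X\subseteq\X$, or both, then $\X$ is \emph{suspended}, \emph{co-suspended}, or \emph{thick}, respectively. An \emph{$\X$-precover} of $t$ is a morphism $x\to t$ with $x\in\X$ through which all morphisms from $\X$ to $t$ factor, and $\X$ is \emph{precovering} if every object has one. A direct sum of precovers is a precover, so it suffices to consider indecomposable $t$. \emph{Preenveloping} is the dual notion, and \emph{functorially finite} means both.

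\subsection{Torsion pairs}

Two subcategories form a \emph{torsion pair} $(\X,\Y)$, with \emph{torsion class} $\X$, if $\Hom(\X,\Y)=0$ and each $t\in\T$ lies in a triangle $x\to t\to y\to\Sigma x$ with $x\in\X$ and $y\in\Y$. It is a \emph{t-structure} when $\Sigma\X\subseteq\X$ and a \emph{co-t-structure} when $\Sigma^{-1}\X\subseteq\X$. In these cases $\X$ is its \emph{aisle}. We write $\X^\perp$ and ${}^\perp\X$ for the right and left $\Hom$-orthogonals of $\X$.

\begin{proposition}[{\cite[Proposition 2.3]{IY}}]\label{prop:IY}
The torsion pairs of $\T$ are the pairs $(\X,\X^\perp)$ with $\X$ precovering and extension-closed.
\end{proposition}

\subsection{Decomposition of triangles}

Put $[u,v]=\dim_\K\Hom(u,v)$ and $d(u)=[u,u]$. The next inequality is the triangulated form of one that is familiar from degenerations of modules, see for instance \cite{B}.

\begin{lemma}\label{lem:drop}
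If $a\to e\to b\to\Sigma a$ is a non-split triangle, then $d(e\oplus c)<d(a\oplus b\oplus c)$ for every $c\in\T$.
\end{lemma}
\begin{proof}
Let $u=e\oplus c$ and $v=a\oplus b\oplus c$. Applying $\Hom(-,u)$ to the triangle gives $[u,u]\leq[v,u]$. In the exact sequence
\[
\Hom(v,a)\lora\Hom(v,e)\lora\Hom(v,b)
\]
the projection $v\to b$ is not in the image of the second map, since otherwise $e\to b$ would have a section. Hence $[v,e]<[v,a]+[v,b]$, that is, $[v,u]<[v,v]$.
\end{proof}

\begin{proposition}\label{prop:reduction}
Let $\X$ be a subcategory of $\T$. Suppose that $e\in\X$ for each triangle $a\to e\to b\to\Sigma a$ in which $a,b\in\X$ are indecomposable. Then $\X$ is extension-closed.
\end{proposition}
\begin{proof}
Take a triangle $a\to e\to b\xrightarrow{h}\Sigma a$ with $a,b\in\X$. We prove that $e\in\X$ by induction on $d(a\oplus b)$. This is clear if $h=0$ or if $a$ and $b$ are both indecomposable, so we exclude these cases.

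Suppose that $b=b_1\oplus b_2$ with $b_1,b_2\neq0$, numbered so that the restriction $h_1$ of $h$ to $b_1$ is non-zero. The octahedral axiom for $b_1\to b\to\Sigma a$ gives triangles
\[
a\lora e_1\lora b_1\overset{h_1}{\lora}\Sigma a
\qquad\text{and}\qquad
e_1\lora e\lora b_2\lora\Sigma e_1 .
\]
Since $d(a\oplus b_1)<d(a\oplus b)$, the induction hypothesis applies to the first, and $e_1\in\X$. Since $d(e_1\oplus b_2)<d(a\oplus b)$ by Lemma \ref{lem:drop}, it also applies to the second, and $e\in\X$.

Otherwise $a=a_1\oplus a_2$ with $a_1,a_2\neq0$, where the component $b\to\Sigma a_1$ of $h$ is non-zero. We argue in the same way with the triangles $a_1\to e_1\to b\to\Sigma a_1$ and $a_2\to e\to e_1\to\Sigma a_2$.
\end{proof}

\subsection{Verdier quotients}

The following fact is standard, cf.\ \cite[Proposition 2.3.1]{V} and \cite[Section 2.3]{F}. We need it only for the last assertion of Theorem \ref{thm:torsion}.

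\begin{lemma}\label{lem:verdier}
Let $\D\subseteq\T$ be thick, with quotient functor $\pi\colon\T\to\T/\D$. Preimage and essential image under $\pi$ are inverse bijections between the extension-closed subcategories of $\T/\D$ and those of $\T$ which contain $\D$.
\end{lemma}
\begin{proof}
The functor $\pi$ is exact and is the identity on objects. So if $\X\subseteq\T/\D$ is extension-closed, then $\pi^{-1}\X$ is extension-closed, contains $\D$, and has image $\X$.

Let $\U\supseteq\D$ be extension-closed. If $u\to v$ has cone $c\in\D$, then $v$ is an extension of $u$ and $c$, and $u$ is an extension of $\Sigma^{-1}c$ and $v$. Thus $u\in\U$ if and only if $v\in\U$. Every isomorphism of $\T/\D$ is a fraction of two such morphisms, so $\pi^{-1}\pi\U=\U$. Up to isomorphism, all direct sums and triangles of $\T/\D$ come from $\T$. Hence $\pi\U$ is additive and extension-closed.
\end{proof}

\subsection{Non-crossing partitions}

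For a partition $\Pc$ of a finite cyclically ordered set, write $p\sim q$ when $p$ and $q$ lie in one block. The partition is \emph{non-crossing} if $p\sim r$ and $q\sim s$ imply $p\sim q$ whenever $p,q,r,s$ are distinct and in cyclic order. Ordered by refinement, the non-crossing partitions form a lattice, in which the meet is the common refinement \cite{K}.

\section{The categories $\Cb$ and $\C_{2m}$}

\subsection{The $\infty$-gons}

Fix $m\geq1$ and order the set $[m']\cup[m]=\{1',1,\dots,m',m\}$ cyclically as listed. The successor and predecessor of $p$ are written $p^+$ and $p^-$. Put $C^{(p)}=\{p\}$ for $p\in[m']$, and let $C^{(p)}$ be a copy of $\Z$ for $p\in[m]$. Placing these $2m$ \emph{pieces} anticlockwise around a circle gives the cyclically ordered set $\Zb$, whose \emph{accumulation points} are the elements of $[m']$. The points $z\pm1$ have their usual meaning in a copy of $\Z$, while $z\pm1=z$ for $z\in[m']$. For $a\neq b$, the intervals $(a,b)$ and $(a,b]$ run anticlockwise from $a$ to $b$ and are totally ordered in that direction.

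An \emph{arc} is an unordered pair $\{a,b\}$ with $b\notin\{a-1,a,a+1\}$. Two arcs \emph{cross} if their four endpoints are distinct and alternate around the circle.

Replacing each $q\in[m']$ by a further copy $\Z^{(q)}$ of $\Z$ gives the $\infty$-gon $\Zc_{2m}$. We write $z\mapsto\bar z$ for the map $\Zc_{2m}\to\Zb$ which collapses each $\Z^{(q)}$ to $q$.

\subsection{Geometric models}

The category $\Cb$ is a $\Hom$-finite Krull--Schmidt triangulated $\K$-category with the following properties, see \cite[Corollary 3.11, Proposition 3.14, and the end of Section 3]{PY}. (The field is taken to be algebraically closed in \cite{PY} for simplicity. As in \cite{F} we quote these properties for any $\K$, and our arguments do not depend on the field.)

\begin{enumerate}
\item[(G1)] Up to isomorphism the indecomposable objects are the arcs, and $\Sigma\{a,b\}=\{a-1,b-1\}$.
\item[(G2)] For arcs $x$ and $y$, the space $\Hom(x,\Sigma y)$ has dimension one in the following cases and is zero otherwise:
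\begin{enumerate}
\item[(i)] $x$ and $y$ cross;
\item[(ii)] $x=\{a,c\}$ and $y=\{a,d\}$, where $a\in[m']$ and $a,c,d$ are distinct and in cyclic order;
\item[(iii)] $x=y$ and both endpoints lie in $[m']$.
\end{enumerate}
\item[(G3)] Let $a,b,c,d$ be in cyclic order and distinct, except that $a=b\in[m']$ is allowed. Then there is a non-split triangle
\[
\{b,d\}\lora\{a,b\}\oplus\{c,d\}\lora\{a,c\}\lora\Sigma\{b,d\},
\]
where a pair which is not an arc stands for $0$.
\end{enumerate}

We identify a subcategory with its set of arcs.

The category $\C_{2m}$ satisfies (G1)--(G3) for $\Zc_{2m}$, with the clauses about $[m']$ omitted, see \cite[Section 2.4]{IT} and \cite[Section 2]{PY}. Its arcs $\{a,b\}$ with $\bar a=\bar b$ form a thick subcategory $\D$, and $\Cb=\C_{2m}/\D$. The quotient functor satisfies $\pi\{a,b\}=\{\bar a,\bar b\}$ by \cite[Proposition 3.10]{PY}. We use $\C_{2m}$ only to recover the reformulations in \cite{F} which mention it.

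\section{Morphisms in $\Cb$}\label{sec:morphisms}

\subsection{Hom-hammocks}

Fix an arc $t=\{t_1,t_2\}$ and put
\[
I_1=(t_2+1,t_1],\qquad I_2=(t_1+1,t_2],\qquad R(t)=I_1\times I_2 .
\]
The two intervals are disjoint, so an element of $R(t)$ is determined by its underlying unordered pair. We give $R(t)$ the product order. Its largest element is $t$.

\begin{lemma}\label{lem:hammock}
The set $R(t)$ consists precisely of the arcs $x$ with $\Hom(x,t)\neq0$.
\end{lemma}
\begin{proof}
We have $t=\Sigma y$ for $y=\{y_1,y_2\}$ with $y_i=t_i+1$. The interval $I_1$ is $(y_2,y_1)$, with $y_1$ added when $y_1\in[m']$, and similarly for $I_2$. Hence the elements of $R(t)$ which share no endpoint, one endpoint, or both endpoints with $y$ are exactly the arcs $x$ in cases (i), (ii), or (iii) of (G2), respectively.
\end{proof}

\subsection{Factorization properties}

For each $x\in R(t)$ choose a non-zero morphism $f_x\colon x\to t$. It is unique up to a scalar. The next rule is known, see \cite[Section 2]{GHJ} for $\C_m$ and compare \cite[Section 4.3]{F} and \cite[Section 2.1]{M} for $\Cb$. We derive it directly from (G3).

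\begin{lemma}\label{lem:factor}
For $x,y\in R(t)$, the morphism $f_x$ factors through $f_y$ if and only if $x\leq y$.
\end{lemma}
\begin{proof}
Let $x\leq y$. We can increase one coordinate at a time, so by symmetry we may assume that $x=(a,b)$ and $y=(a,c)$ with $b<c$. As $x$ and $y$ are arcs, (G3) applies to the points $a,a+1,b,c+1$. After rotation it gives a triangle
\[
x\overset{g}{\lora}y\lora\{b-1,c\}\lora\Sigma x .
\]
Both $b-1$ and $c$ lie in $(t_1,t_2]$, hence outside $I_1$. So $\Hom(\{b-1,c\},t)=0$ by Lemma \ref{lem:hammock}, and therefore $f_yg\neq0$. Thus $f_x$ is a scalar multiple of $f_yg$.

Conversely, let $f_x=f_yg$, where $x=(x_1,x_2)$ and $y=(y_1,y_2)$. Then $g\neq0$, so by Lemma \ref{lem:hammock} the arc $x$ has one endpoint in each of the complementary intervals $(y_2,y_1]$ and $(y_1,y_2]$. Now $x_1$ lies in the first exactly when $x_1\leq y_1$, and $x_2$ lies in the second exactly when $x_2\leq y_2$. So these inequalities both hold or both fail. If both fail, then $y<x$, and $f_y=f_xh$ for some $h$ by the first part. Then $f_x=f_xhg$, which forces $hg=1$ in $\End(x)=\K$. This makes $x$ a summand of the different arc $y$, which is impossible.
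\end{proof}

\section{Precovering and preenveloping subcategories}

\subsection{Precovering subcategories of $\Cb$}

For $q\in[m']$, we write $z_n\nearrow q$ if $(z_n)_{n\geq1}$ is a strictly increasing sequence in $C^{(q^-)}$, and $z_n\searrow q$ if it is a strictly decreasing sequence in $C^{(q^+)}$.

\begin{definition}\label{def:pc}
A subcategory $\X\subseteq\Cb$ satisfies the \emph{completed precovering conditions}, or $\PC$ conditions, if the following hold for every sequence of arcs $\{a_n,b_n\}\in\X$ with $b_n\nearrow q$.
\begin{enumerate}
\item[($\PC1$)] If $a_n\nearrow p$ and $p\neq q$, then $\{p,q\}\in\X$.
\item[($\PC2$)] If $a_n\searrow p$, then there is a sequence $c_n\searrow p$ with all $\{c_n,q\}\in\X$.
\item[($\PC3$)] If $a_n=a$ for all $n$ and $a\neq q$, then $\{a,q\}\in\X$.
\end{enumerate}
\end{definition}

Note that $p=q$ is allowed in $(\PC2)$. This is \cite[Definition 5.3]{F}. Arcs are ordered pairs there, so the second and third conditions each appear twice, once for each order of the endpoints.

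\begin{theorem}[{\cite[Theorem 5.4]{F}}]\label{thm:precovering}
The precovering subcategories of $\Cb$ are those which satisfy the $\PC$ conditions.
\end{theorem}

We first translate the existence of a precover into a property of a poset. A subset $F$ of a poset is \emph{cofinal} if each element of the poset is less than or equal to some element of $F$.

\begin{lemma}\label{lem:cofinal}
For a subcategory $\X$ and an arc $t$, put $P=\X\cap R(t)$. Then the following are equivalent.
\begin{enumerate}
\item The arc $t$ has an $\X$-precover.
\item The poset $P$ has a finite cofinal subset.
\item Every sequence in $P$ has a subsequence with an upper bound in $P$.
\end{enumerate}
\end{lemma}
\begin{proof}
After discarding zero components and rescaling, a morphism from $\X$ to $t$ has the form $f=(f_{y_i})\colon y_1\oplus\dots\oplus y_r\to t$ with $y_i\in P$ and $r\geq0$. Let $x\in P$. Since $\Hom(x,t)$ has dimension one, $f_x$ factors through $f$ if and only if it factors through some $f_{y_i}$. By Lemma \ref{lem:factor}, $f$ is therefore a precover if and only if $\{y_1,\dots,y_r\}$ is cofinal. So (1) and (2) are equivalent.

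The pigeonhole principle shows that (2) implies (3). If (2) fails, enumerate the countable set $P$ as $y_1,y_2,\dots$ and choose $x_n\in P$ with $x_n\not\leq y_i$ for all $i\leq n$. Each $y_i$ bounds only finitely many terms of this sequence, so (3) fails.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:precovering}]
\emph{Step 1. The conditions are sufficient.}
Let $\X$ satisfy them, let $t$ be an arc, and let $(a_n,b_n)$ be a sequence in $\X\cap R(t)$. We verify condition (3) of Lemma \ref{lem:cofinal}. Each $I_i$ is a finite union of subintervals, each contained in one piece. Passing to a subsequence, we may assume that each coordinate stays in one such subinterval and is constant or strictly monotone.

If neither coordinate increases, the first term is an upper bound. Otherwise, by symmetry, $b_n\nearrow q$. Since $I_2$ has a largest element, $q$ lies in $I_2$, above all the $b_n$. There are two cases.
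\begin{itemize}
\item The sequence $(a_n)$ is constant with value $a$, or $a_n\nearrow a$. Then likewise $a\in I_1$, so $a\neq q$. The upper bound $(a,q)$ belongs to $\X$ by $(\PC3)$ or $(\PC1)$.
\item We have $a_n\searrow p$. Then $(\PC2)$ provides $c\in(p,a_1]\subseteq I_1$ with $(c,q)\in\X$, and this arc bounds all but finitely many terms.
\end{itemize}

\emph{Step 2. The conditions are necessary.}
As in \cite{GHJ,F}, we test against arcs at the limit. Let $\X$ be precovering, and let $\{a_n,b_n\}\in\X$ with $b_n\nearrow q$. For any $a\neq q$, the arc $t=\{a,q\}$ has
\[
R(t)=(q,a]\times(a+1,q].
\]
Suppose that $a_n\in(q,a]$ for large $n$. Then $(a_n,b_n)\in R(t)$ for large $n$, so by Lemma \ref{lem:cofinal} a subsequence has an upper bound in $\X\cap R(t)$. As $b_n\nearrow q$, this bound has the form $(c,q)$, where $a_n\leq c\leq a$ for infinitely many $n$.

For $(\PC1)$ and $(\PC3)$, take for $a$ the limit of $(a_n)$, which forces $c=a$. For $(\PC2)$, take $a=a_k$ to obtain $c_k\in(p,a_k]$ with $\{c_k,q\}\in\X$. A subsequence of $(c_k)$ then decreases strictly to $p$.
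\end{proof}

\subsection{Preenveloping subcategories of $\Cb$}

The opposite category of $\Cb$, whose shift is $\Sigma^{-1}$, satisfies (G1)--(G3) for the reversed orientation of the circle. We used nothing else above, so we obtain the following.

\begin{corollary}\label{cor:preenveloping}
The preenveloping subcategories of $\Cb$ are those which satisfy Definition \ref{def:pc} with $\nearrow$ and $\searrow$ interchanged.
\end{corollary}

\subsection{Comparison with $\C_{2m}$}

There is a third equivalent condition in \cite[Theorem 5.4]{F}. The classification does not need it, but it follows by the same method. Fix $z^0_q\in\Z^{(q)}$ for each $q\in[m']$. Let $A$ be obtained from $\Zc_{2m}$ by deleting from each $\Z^{(q)}$ the points above $z_q^0$, and let $\A\subseteq\C_{2m}$ consist of the arcs with both endpoints in $A$.

\begin{proposition}\label{prop:comparison}
A subcategory $\X\subseteq\Cb$ is precovering if and only if $\W=\pi^{-1}\X\cap\A$ is precovering in $\C_{2m}$.
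\end{proposition}
\begin{proof}
Section \ref{sec:morphisms} and Lemma \ref{lem:cofinal} apply verbatim to $\C_{2m}$.

Let $\W$ be precovering. Lift an arc $t$ of $\Zb$ to an arc $t'$ of $\Zc_{2m}$, replacing each endpoint $q\in[m']$ by $z_q^0$. A point $z\in A$ lies in the interval $I_i$ of $t'$ exactly when $\bar z$ lies in the interval $I_i$ of $t$. So $\pi$ induces an order preserving surjection $\W\cap R(t')\to\X\cap R(t)$. It takes a finite cofinal subset to a finite cofinal subset, and hence $t$ has an $\X$-precover.

Let $\X$ be precovering, let $t'$ be any arc of $\Zc_{2m}$, and let $(a_n,b_n)$ be a sequence in $\W\cap R(t')$. As in Step 1 above, we may assume that each coordinate is constant or strictly monotone within one copy of $\Z$, and that $(b_n)$ increases. A strictly increasing sequence in $A$ cannot lie in a collapsed copy, so $\bar b_n\nearrow q$ for some $q$. As $I_2$ has a largest element, we can choose $b\in I_2\cap A\cap\Z^{(q)}$ above all the $b_n$. Next we choose $a\in I_1\cap A$.
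\begin{itemize}
\item If $(\bar a_n)$ is constant, then $(a_n)$ does not increase. Take $a=a_1$.
\item If $\bar a_n\nearrow p$, choose $a\in\Z^{(p)}$ in the same way as $b$.
\item If $\bar a_n\searrow p$, use $(\PC2)$ to choose $a$ with $\bar a\in(p,\bar a_1]$ and $\{\bar a,q\}\in\X$.
\end{itemize}
In the first two cases $\pi(a,b)=\{\bar a,q\}$ is zero or lies in $\X$, by $(\PC3)$ or $(\PC1)$. So in every case $(a,b)\in\W\cap R(t')$, and it bounds all but finitely many terms.
\end{proof}

\section{Extension-closed subcategories}

\begin{definition}\label{def:pt}
Two arcs of $\Zb$ are \emph{linked} if they cross or have a common endpoint in $[m']$. A subcategory $\X\subseteq\Cb$ satisfies the \emph{completed Ptolemy condition}, or $\PT$ condition, if for all linked $x,y\in\X$ every arc with both endpoints in $x\cup y$ belongs to $\X$.
\end{definition}

By (G2), distinct arcs are linked exactly when there is a non-split extension between them in some direction. So this agrees with \cite[Definition 6.6]{F}.

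\begin{proposition}[{\cite[Proposition 6.7]{F}}]\label{prop:ptolemy}
The extension-closed subcategories of $\Cb$ are those which satisfy the $\PT$ condition.
\end{proposition}
\begin{proof}
By Proposition \ref{prop:reduction} we need only consider non-split extensions between two arcs. By (G2) there is at most one in each direction, up to a scalar. For crossing arcs, (G3) shows that the summands of the two middle terms are the arcs among the four sides of their quadrilateral. For arcs $\{a,c\}\neq\{a,d\}$ with $a\in[m']$, the only middle term is $\{c,d\}$. In case (iii) the connecting morphism is a non-zero endomorphism of $x=\Sigma x$, hence invertible, and the middle term is zero. In each case the summands which occur are exactly the arcs, other than the two given ones, that the $\PT$ condition requires.
\end{proof}

\section{Torsion pairs}

\begin{theorem}[{\cite[Theorem 7.1]{F}}]\label{thm:torsion}
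The torsion classes of $\Cb$ are the subcategories which satisfy the $\PC$ conditions and the $\PT$ condition. Furthermore, $\X\mapsto\pi^{-1}\X$ and $\U\mapsto\pi\U$ are inverse inclusion preserving bijections between these and the extension-closed subcategories $\U$ of $\C_{2m}$ with $\D\subseteq\U$ and $\U\cap\A$ precovering.
\end{theorem}
\begin{proof}
For the classification, combine Proposition \ref{prop:IY} with Theorem \ref{thm:precovering} and Proposition \ref{prop:ptolemy}. For the last assertion, restrict the bijections of Lemma \ref{lem:verdier} by means of Proposition \ref{prop:comparison}.
\end{proof}

\section{t-structures}

\subsection{Suspended and co-suspended subcategories}

We treat both kinds of subcategory at once. Fix $\eps\in\{-1,+1\}$ and put $\sigma=\Sigma^{-\eps}$, so that $\sigma\{a,b\}=\{a+\eps,b+\eps\}$. For $E\subseteq\Zb$ put $E_p=E\cap C^{(p)}$, and for a set $B$ of indices put $E_B=\bigcup_{p\in B}E_p$.

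\begin{definition}
An \emph{$\eps$-pair} $(\Pc,E)$ consists of a non-crossing partition $\Pc$ of $[m']\cup[m]$ and a set $[m']\subseteq E\subseteq\Zb$ such that $E+\eps\subseteq E$, and $\{p\}\in\Pc$ whenever $E_p=\varnothing$. We order $\eps$-pairs by refinement of $\Pc$ and inclusion of $E$. The subcategory $\X(\Pc,E)$ consists of the arcs having both endpoints in $E_B$ for some block $B\in\Pc$.
\end{definition}

\begin{proposition}\label{prop:pairs}
The map $(\Pc,E)\mapsto\X(\Pc,E)$ is an isomorphism of posets from the $\eps$-pairs to the extension-closed subcategories $\X\subseteq\Cb$ with $\sigma\X\subseteq\X$. Moreover, $\X(\Pc,E)$ is
\begin{enumerate}
\item precovering if and only if $p\sim p^+$ for each $p\in[m]$ such that $E_p$ is unbounded above;
\item preenveloping if and only if $p\sim p^-$ for each $p\in[m]$ such that $E_p$ is unbounded below.
\end{enumerate}
\end{proposition}

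A \emph{component} of a subcategory is a class of the equivalence relation on its arcs generated by being linked. The following lemma is in the spirit of the cliques of Holm, J\o rgensen, and Rubey \cite{HJR} and of Murphy's homologically connected objects \cite{M}. The way we then read off a partition from a subcategory goes back to \cite{GZ}.

\begin{lemma}\label{lem:clique}
Let $\X$ satisfy the $\PT$ condition and let $S$ be a component of $\X$. Then every arc joining two endpoints of arcs of $S$ belongs to $\X$.
\end{lemma}
\begin{proof}
Let $x_0,\dots,x_n\in\X$, with consecutive arcs linked. We show by induction on $n$ that $\X$ contains every arc with both endpoints in $K_n=x_0\cup\dots\cup x_n$. The case $n=0$ is clear. For $n\geq1$ we need only consider arcs $\{k,z\}$ with $k\in K_{n-1}\setminus x_n$ and $z\in x_n$. If $x_{n-1}$ crosses $x_n$, let $k'$ be its endpoint on the other side of $x_n$ from $k$. Otherwise let $k'\in[m']$ be a common endpoint of $x_{n-1}$ and $x_n$. Then $\{k,k'\}$ is an arc linked to $x_n$, and it belongs to $\X$ by induction. The $\PT$ condition gives $\{k,z\}\in\X$.
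\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:pairs}]
\emph{Step 1. The map is well defined.}
Clearly $\X(\Pc,E)$ is closed under $\sigma$. Arcs coming from different blocks have no common endpoint. If they crossed, their endpoints would lie in four different pieces, because pieces are intervals, and $\Pc$ would not be non-crossing. So linked arcs come from the same block, and the $\PT$ condition holds.

\emph{Step 2. The map preserves and reflects the order.}
It clearly preserves it. For $p\in[m]$ the set $E_p$ is empty or infinite, so it is the set of points of $C^{(p)}$ at which an arc of $\X(\Pc,E)$ ends. For $p\neq q$ we have $p\sim q$ exactly when an arc of $\X(\Pc,E)$ joins $C^{(p)}$ to $C^{(q)}$, since $p\sim q$ forces $E_p$ and $E_q$ to be non-empty. These descriptions show that the order is reflected. In particular the map is injective.

\emph{Step 3. The map is surjective.}
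Let $\X$ be extension-closed with $\sigma\X\subseteq\X$. We claim that two arcs $x,y\in\X$ which meet a common piece lie in the same component.

Any arc is linked to its image under $\sigma$, since the two cross unless they have an endpoint in $[m']$. Applying a non-negative power of $\sigma$ to $x$ or to $y$, we may thus assume that they have a common endpoint $a$. We are done if $x=y$ or $a\in[m']$. Otherwise, say $x=\{a,b\}$ and $y=\{a,c\}$ with $a,b,c$ in cyclic order. Then $\Sigma x$ crosses $y$, and $\Sigma^{-1}y$ crosses $x$. One of these two shifts is $\sigma$, and the claim follows.

Declare $p\sim q$ if $p=q$ or if some component meets both $C^{(p)}$ and $C^{(q)}$. By the claim this defines a partition $\Pc$. Let $E$ consist of $[m']$ and all endpoints of arcs of $\X$. Then $E+\eps\subseteq E$, and $E_p=\varnothing$ implies $\{p\}\in\Pc$. By Lemma \ref{lem:clique}, the arcs of $\X$ are exactly those with both endpoints in $E_B$ for some $B\in\Pc$. Finally, let $p,q,r,s$ be distinct and in cyclic order, with $p\sim r$ and $q\sim s$. Then $\X$ contains an arc from $C^{(p)}$ to $C^{(r)}$ and an arc from $C^{(q)}$ to $C^{(s)}$. These cross, so $p\sim q$. Hence $(\Pc,E)$ is an $\eps$-pair and $\X=\X(\Pc,E)$.

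\emph{Step 4. Statements (1) and (2).}
Suppose that $\X(\Pc,E)$ is precovering and that $E_p$ is unbounded above. Applying $(\PC3)$ to arcs $\{a,b_n\}\subseteq E_p$ with $b_n\nearrow p^+$ gives $\{a,p^+\}\in\X(\Pc,E)$, so $p\sim p^+$. Conversely, the condition in (1) says that each $E_B$ contains $q$ whenever it contains a sequence $z_n\nearrow q$. The endpoints of a sequence as in Definition \ref{def:pc} all lie in one set $E_B$, so the $\PC$ conditions hold, with $c_n=a_n$ in $(\PC2)$. This proves (1). The mirror image of this argument, with Corollary \ref{cor:preenveloping}, proves (2).
\end{proof}

\subsection{Aisles of t-structures}

A \emph{decoration} is a tuple $X=(x_p)_{p\in[m]}$ with $x_p\in C^{(p)}\cup\{-\infty,+\infty\}$. The two infinite values are written $p$ and $p^+$ in \cite{F}.

\begin{definition}[{\cite[Definition 8.3]{F}}]
A \emph{half-decorated non-crossing partition} $(\Pc,X)$ consists of a non-crossing partition $\Pc$ of $[m']\cup[m]$ and a decoration $X$ such that $\{p\}\in\Pc$ if $x_p=-\infty$, and $p\sim p^+$ if $x_p=+\infty$.
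\end{definition}

\begin{theorem}[{\cite[Theorem 8.5]{F}}]\label{thm:t}
Sending $(\Pc,X)$ to $\X(\Pc,E)$, where $E_p=\{z\in C^{(p)}\mid z\leq x_p\}$ for $p\in[m]$, is a bijection from the half-decorated non-crossing partitions to the aisles of t-structures in $\Cb$.
\end{theorem}
\begin{proof}
The aisles are the precovering suspended subcategories, by Proposition \ref{prop:IY}. A subset of $\Z$ closed under subtracting $1$ equals $\{z\mid z\leq x\}$ for a unique $x\in\Z\cup\{\pm\infty\}$. It is empty exactly when $x=-\infty$, and unbounded above exactly when $x=+\infty$. So this is Proposition \ref{prop:pairs} for $\eps=-1$.
\end{proof}

\section{Co-t-structures}

\subsection{Aisles of co-t-structures}

\begin{definition}[{\cite[Definition 9.1]{F}}]
An \emph{alternating non-crossing partition} $(\Qc,X)$ consists of a non-crossing partition $\Qc$ of $[m']$ and an arbitrary decoration $X$.
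\end{definition}

Extend $\Qc$ to a partition $\Qc_X$ of $[m']\cup[m]$ by making $p\in[m]$ a singleton if $x_p=+\infty$, and adding it to the block of $p^+$ otherwise. Since $p$ and $p^+$ are adjacent, $\Qc_X$ is non-crossing.

\begin{theorem}[{\cite[Theorem 9.2]{F}}]\label{thm:cot}
Sending $(\Qc,X)$ to $\X(\Qc_X,E)$, where $E_p=\{z\in C^{(p)}\mid z\geq x_p\}$ for $p\in[m]$, is a bijection from the alternating non-crossing partitions to the aisles of co-t-structures in $\Cb$.
\end{theorem}
\begin{proof}
We apply Propositions \ref{prop:IY} and \ref{prop:pairs}, with $\eps=+1$. In a $(+1)$-pair $(\Pc,E)$, each $E_p$ with $p\in[m]$ has the stated form for a unique $x_p$. It is empty if $x_p=+\infty$, and unbounded above otherwise. Hence $\X(\Pc,E)$ is precovering exactly when $\Pc=\Qc_X$, where $\Qc$ is the restriction of $\Pc$ to $[m']$.
\end{proof}

\subsection{Functorially finite thick subcategories}

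\begin{corollary}[{\cite[Section 9.7]{F}}]\label{cor:thick}
Under Theorem \ref{thm:cot}, the functorially finite thick subcategories of $\Cb$ correspond to the pairs $(\Qc,X)$ such that every $x_p$ is $\pm\infty$, and $p^-$ and $p^+$ lie in one block of $\Qc$ whenever $x_p=-\infty$.
\end{corollary}
\begin{proof}
Such a subcategory is precovering and co-suspended, so it is one of the aisles $\X(\Qc_X,E)$. This aisle is closed under $\Sigma$ exactly when $E-1\subseteq E$, that is, when every $x_p$ is infinite. By Proposition \ref{prop:pairs} it is preenveloping exactly when $p\sim p^-$ for each $p$ with $x_p=-\infty$. For these $p$ we already have $p\sim p^+$.
\end{proof}

\section{Lattice structures}

\begin{theorem}[{\cite[Section 10]{F}}]\label{thm:lattice}
Ordered by inclusion, the aisles of t-structures, the aisles of co-t-structures, and the functorially finite thick subcategories of $\Cb$ each form a lattice. In each case $\X\wedge\X'=\X\cap\X'$ and $(\X\vee\X')^\perp=\X^\perp\cap\X'^\perp$.
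\end{theorem}
\begin{proof}
Let $\X=\X(\Pc,E)$ and $\X'=\X(\Pc',E')$ for two $\eps$-pairs. We first check that
\[
(\Pc\wedge\Pc',E\cap E')\qquad\text{and}\qquad(\Pc\vee\Pc',E\cup E')
\]
are $\eps$-pairs. The sets $E_p$ and $E'_p$ are nested. If their intersection is empty, then so is one of them, and $\{p\}\in\Pc\wedge\Pc'$. If their union is empty, then $\Pc$ and $\Pc'$ refine the non-crossing partition into $\{p\}$ and its complement, and hence so does $\Pc\vee\Pc'$. By Proposition \ref{prop:pairs}, the two pairs give the meet and the join of $\X$ and $\X'$ among all extension-closed subcategories closed under $\sigma$. In particular the meet is $\X\cap\X'$.

The set $E_p\cap E'_p$ is unbounded in a given direction only if both $E_p$ and $E_p'$ are, and $E_p\cup E_p'$ only if one of them is. So conditions (1) and (2) of Proposition \ref{prop:pairs} each pass to meets and joins. The same is true of thickness, which means that each $E_p$ is $\varnothing$ or $C^{(p)}$. Thus the three families are sublattices.

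Finally, put $\Y=\X^\perp\cap\X'^\perp$, which is closed under $\sigma^{-1}$. Then ${}^\perp\Y$ is extension-closed, is closed under $\sigma$, and contains $\X$ and $\X'$. So it contains $\X\vee\X'$, which means that $\Y\subseteq(\X\vee\X')^\perp$. The opposite inclusion is clear.
\end{proof}

\end{document}
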